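\documentclass[12pt]{amsart}
\usepackage[top=80pt,bottom=80pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Globally hypoelliptic actions of codimension two]{Abelian actions with globally hypoelliptic orbitwise laplacian: classification in codimension two}
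\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\R^{k}$-action is globally hypoelliptic (GH) if the sum of the squares of its generators is a globally hypoelliptic operator. We prove that a locally free GH action on a closed oriented $d$-manifold is smoothly conjugate to a translation action on a nilmanifold in two settings: (i) the orbits have codimension at most $2$, (ii) the first Betti number is at least $d-2$. This improves a theorem of Sandfeldt, which requires codimension at most $1$ or first Betti number at least $d-1$. It also extends the solution of the three-dimensional Greenfield--Wallach conjecture to actions of every rank.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented smooth manifold of dimension $d$. A differential operator on $M$ is \textit{globally hypoelliptic} if every distribution that its transpose sends to a smooth $d$-form is itself a smooth $d$-form. Constant diophantine vector fields on tori have this property, and S.~Greenfield and N.~Wallach \cite{GW} conjectured that, up to smooth conjugacy, no other vector field does. Their conjecture is equivalent to the conjecture of A.~Katok \cite{Katok} on cohomology free vector fields, see \cite{Forni}.

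Greenfield and Wallach settled the case of surfaces. F.~Rodriguez Hertz and J.~Rodriguez Hertz \cite{RHRH} showed that a cohomology free flow fibers over a linear flow on a torus whose dimension is the first Betti number $b_{1}(M)$. Dimension $3$ was settled by G.~Forni, A.~Kocsard and S.~Matsumoto \cite{Forni,Kocsard,Matsumoto}, with the help of the proof of the Weinstein conjecture by C.~Taubes \cite{Taubes}. Homogeneous flows were treated in \cite{FFRH}.

Now let $\alpha$ be a smooth $\R^{k}$-action on $M$ with generators $X_{1},\dots,X_{k}$. It is called GH if its \textit{orbitwise laplacian}
\[
\Delta=-(X_{1}^{2}+\dots+X_{k}^{2})
\]
is globally hypoelliptic. For $k\geq2$ there are GH translation actions on nilmanifolds other than tori \cite{Dam}. D.~Damjanovi\'c, J.~Tanis and Z.~Wang \cite{DTW} conjectured that all homogeneous GH actions are translation actions on nilmanifolds, and S.~Sandfeldt \cite{San} asked whether this holds without homogeneity. He proved it for locally free actions when $M$ is a nilmanifold, when $b_{1}(M)\geq d-1$, and when $k\geq d-1$ \cite[Theorem B]{San}. We lower both numerical thresholds. Our main result is the classification in codimension two.

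\begin{mainTheorem}\label{ThmA}
Let $\alpha$ be a locally free {\rm GH} $\R^{k}$-action on $M$ with $k\geq d-2$. Then $\alpha$ is smoothly conjugate to a translation action on a compact nilmanifold.
\end{mainTheorem}

The second result is also used in the proof of the first.

\begin{mainTheorem}\label{ThmB}
Let $\alpha$ be a locally free {\rm GH} $\R^{k}$-action on $M$, of any rank, and suppose that $b_{1}(M)\geq d-2$. Then $\alpha$ is smoothly conjugate to a translation action on a compact nilmanifold.
\end{mainTheorem}

In codimension one the invariant volume trivializes the normal bundle of the orbits, and only scalar cohomological equations have to be solved. In codimension two the normal derivative is an ${\rm SL}_{2}(\R)$-cocycle, whose growth is not controlled in advance. Our task is to produce invariant $1$-forms. If there are too few, then some nonzero generator is, for every $K$, a sum of $K$-fold Lie derivatives of smooth vector fields along the action. This forces the derivative of the action to grow faster than any polynomial along every orbit. To get a contradiction we solve $\Delta u=f-\int f$ for a thin bump function $f$. Far from the bump $u$ varies slowly along orbits, and the fast growth then makes $u$ almost constant along certain transversal arcs. The positivity of $f$ shows that this is impossible.

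\begin{remark}
For $k=1$, Theorem \ref{ThmA} reduces to the known results in dimension at most $3$. The use of the theorems of Fuller and Taubes below follows \cite{Forni,Kocsard}. The construction of a homogeneous structure by correcting a frame follows \cite{Forni,San}, and the use of Mostow's theorem follows \cite{San}. The main new arguments are in Sections \ref{S:Forms}--\ref{S:Far} and \ref{S:Key}.
\end{remark}

\begin{remark}
We do not reach $k=d-3$. That case contains the Greenfield--Wallach conjecture in dimension $4$, and the proof of Lemma \ref{L:Forms} does not apply to it.
\end{remark}

\section{Background and definitions}

We write $\phi_{t}=\alpha(t)$, identify $\R^{k}$ with the span of the $X_{j}$, and denote by $T\mathcal{O}$ the tangent bundle of the orbits. The closed ball of radius $r$ about $0\in\R^{k}$ is $B_{r}$, and $B_{r}x=\{\phi_{t}x:t\in B_{r}\}$. The $X_{j}$ act on all tensors by Lie derivatives, and $X^{a}=X_{1}^{a_{1}}\cdots X_{k}^{a_{k}}$. The $C^{j}$-norm is $\norm{\cdot}_{j}$.

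\subsection{Globally hypoelliptic actions}

The following collects Theorems 3.1--3.4 and Lemmas 3.2 and 4.1 of \cite{San}.

\begin{theorem}\label{T:Basic}
Let $\alpha$ be {\rm GH}.
\begin{enumerate}[label=(\alph*)]
\item The action is minimal and preserves a volume form $\mu$ of mass one. Every invariant distribution is a multiple of $\mu$.
\item $\Delta$ is a bijection of the space of smooth functions with zero mean.
\item Every factor of $\alpha$ under an equivariant submersion is {\rm GH}.
\item Each class in $H^{1}(M;\R)$ contains a unique invariant closed form. Integrating the forms that represent a basis of $H^{1}(M;\Z)$ gives a submersion $\pi:M\to\T^{b}$, $b=b_{1}(M)$. It maps $X_{j}$ to a constant vector $\bar X_{j}$, and for some $c,\tau>0$,
\begin{equation}\label{E:Dio}
\max_{j}|\bar X_{j}\cdot n|\geq c|n|^{-\tau},\qquad n\in\Z^{b}\setminus0.
\end{equation}
\end{enumerate}
\end{theorem}

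From now on $\alpha$ is locally free and GH, and we use $\mu$ to regard functions as distributions. By (b) and the open mapping theorem there is a continuous operator $\mathcal{G}$ on $C^{\infty}(M)$, commuting with the $X_{j}$, such that
\[
\Delta\mathcal{G}f=\mathcal{G}\Delta f=f-\int f\,\mu.
\]
The fibers of $\pi$ are connected, since $\pi$ is onto on fundamental groups. We put $V=\ker D\pi$. Note also that an element of a minimal abelian action that has a fixed point is the identity.

\subsection{Cohomology of modules}

A \textit{module} is a vector space with commuting operators $X_{1},\dots,X_{k}$. Let $\m$ be the ideal that they generate in $\R[X_{1},\dots,X_{k}]$.

\begin{definition}
A cocycle in a module is a tuple $(c_{1},\dots,c_{k})$ with $X_{i}c_{j}=X_{j}c_{i}$. The module is acyclic if for every cocycle there is a unique $u$ with $X_{j}u=c_{j}$ for all $j$.
\end{definition}

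If $\sum X_{j}P_{j}={\rm id}$ for some operators $P_{j}$ commuting with all $X_{i}$, then the module is acyclic, with $u=\sum P_{j}c_{j}$. This applies whenever $\Delta$ is invertible. An extension of an acyclic module by an acyclic module is acyclic. If a submodule is acyclic, then invariant elements of the quotient lift to invariant elements.

\subsection{Lattices and periodic orbits}

We use the following known results.

\begin{theorem}\label{T:Known}
\begin{enumerate}[label=(\alph*)]
\item {\rm (Mostow \cite{Mostow})} A lattice in a connected solvable Lie group meets the nilradical in a cocompact lattice.
\item {\rm (Auslander and Wang, see \cite{Geng})} If $R$ is the radical of a connected Lie group $G$, and $G/R$ has no compact factor, then every lattice in $G$ projects to a lattice in $G/R$.
\item {\rm (Greenfield and Wallach \cite{GW})} If the quotient of a simply connected $3$-dimensional Lie group by a cocompact lattice carries a globally hypoelliptic homogeneous vector field, then it is a torus.
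\item {\rm (Fuller \cite{Fuller})} Every homeomorphism of a closed surface with nonzero Euler characteristic has a periodic point.
\item {\rm (Taubes \cite{Taubes})} Every Reeb vector field on a closed $3$-manifold has a closed orbit.
\end{enumerate}
\end{theorem}

\subsection{Small values of smooth functions}

The next lemma is proved in Appendix \ref{App}. Part (c) is the elementary step in Sard's theorem, made quantitative in the manner of \cite{Yomdin}.

\begin{lemma}\label{L:Calc}
Let $F$ be $M$ or a fiber of $\pi$, with the probability measure induced by $\mu$. Let $Y$ be a vector field on $M$ tangent to $F$. Let $g$ be a smooth real function on $F$ with $\norm{g}_{2}\leq N$, where $N\geq1$.
\begin{enumerate}[label=(\alph*)]
\item For every interval $I$, we have $\int_{\{g\in I\}}|Yg|^{2}\leq CN|I|$.
\item For every measurable $S\subset F$, we have $\int_{S}|Yg|\leq CN^{2/3}\left(\int_{S}|g|\right)^{1/3}$.
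\item Suppose that $\norm{g}_{d+1}\leq N$ and $0<\eta<1$. Consider the points where all derivatives of $g$ of orders $1,\dots,d$ are bounded by $N\eta^{d+1}$. The values of $g$ at these points are covered by $C\eta^{-d}$ intervals of length $CN\eta^{d+1}$.
\end{enumerate}
The constant $C$ is independent of $g,N,I,S,\eta$ and the fiber.
\end{lemma}

\section{Properties of the orbitwise laplacian}

\subsection{Invariant flags}

Both main theorems will be reduced to the following criterion.

\begin{lemma}\label{L:Flag}
Suppose that $k\geq d-2$ or $b_{1}(M)\geq d-2$. Suppose also that there are smooth invariant subbundles $0=\mathcal{F}_{0}\subset\dots\subset\mathcal{F}_{d}=TM$ such that each $\mathcal{F}_{i}/\mathcal{F}_{i-1}$ is a line bundle with a nowhere vanishing smooth invariant section. Then $\alpha$ is smoothly conjugate to a translation action on a nilmanifold.
\end{lemma}

\begin{proof}
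We construct vector fields $Y_{1},\dots,Y_{d}$ such that $Y_{1},\dots,Y_{i}$ is a frame of $\mathcal{F}_{i}$ and
\[
[X_{j},Y_{i}]\in\g_{i-1}:={\rm span}_{\R}(Y_{1},\dots,Y_{i-1}).
\]
Suppose that $Y_{1},\dots,Y_{i-1}$ are given. The module $\Gamma(\mathcal{F}_{i-1})/\g_{i-1}$ is an iterated extension of copies of $C^{\infty}(M)/\R$, so it is acyclic. Lift the invariant section of $\mathcal{F}_{i}/\mathcal{F}_{i-1}$ to a vector field $Y$. The brackets $[X_{j},Y]$ define a cocycle in this module, so subtracting a suitable section of $\mathcal{F}_{i-1}$ from $Y$ gives $Y_{i}$.

The space $\g=\g_{d}$ is annihilated by $\m^{d}$. Conversely, suppose that $\sum g_{i}Y_{i}$ is annihilated by a power of $\m$. Then a power of $\Delta$ annihilates $g_{d}$, so $g_{d}$ is constant. Subtracting $g_{d}Y_{d}$ and repeating, we see that all $g_{i}$ are constant. Thus $\g$ is the space of all vector fields annihilated by a power of $\m$. It contains $\R^{k}$, and it is a Lie algebra by the Leibniz rule. Integrating it gives $M=\Lambda\backslash G$, with $G$ simply connected and $\Lambda$ a cocompact lattice. The action is by translations, and ${\rm ad}_{X}$ is nilpotent for all $X\in\R^{k}$.

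We claim that $\g$ is solvable. Suppose first that $b_{1}(M)\geq d-2$. For a closed invariant form $\theta$ and $Y\in\g$, the function $\theta(Y)$ is annihilated by $\m^{d}$, so it is constant. Hence $\theta$ vanishes on $[\g,\g]$. Therefore $\dim[\g,\g]\leq2$, and $\g$ is solvable.

Suppose instead that $k\geq d-2$, and that the quotient $\mathfrak{s}$ of $\g$ by its radical is nonzero. The image $\mathfrak{a}$ of $\R^{k}$ in $\mathfrak{s}$ is isotropic for the Killing form, so
\[
\dim\mathfrak{s}-2\leq\dim\mathfrak{a}\leq\tfrac12\dim\mathfrak{s}.
\]
This forces $\mathfrak{s}=\mathfrak{sl}_{2}(\R)$ and $\dim\mathfrak{a}=1$. By Theorem \ref{T:Known}(b), $\alpha$ factors onto a homogeneous flow on a compact quotient of $\widetilde{\rm SL}_{2}(\R)$ by a lattice. This flow is GH by Theorem \ref{T:Basic}(c), which contradicts Theorem \ref{T:Known}(c). The claim follows.

In a solvable Lie algebra the ad-nilpotent elements form the nilradical. By Theorem \ref{T:Known}(a), the nilradical of $G$ has a compact orbit in $M$, and this orbit is $\alpha$-invariant. By minimality $G$ is nilpotent.
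\end{proof}

\subsection{Invariant 1-forms in codimension two}\label{S:Forms}

For the rest of Section 3 we assume $k=d-2$. Let $\X=\Gamma(TM)$, and let $\I$ be the space of smooth invariant $1$-forms. The $2$-form $\omega=\iota_{X_{k}}\cdots\iota_{X_{1}}\mu$ is invariant and has kernel $T\mathcal{O}$.

\begin{lemma}\label{L:Forms}
The space $\X/\m\X$ is finite dimensional, and the pairing $(\theta,Y)\mapsto\int\theta(Y)\mu$ identifies its dual with $\I$. For $\theta\in\I$, the functions $\theta(X_{j})$ are constant and $\dd\theta\in\R\omega$.
\end{lemma}

\begin{proof}
A function $g$ with zero mean can be written as $\sum X_{i}g_{i}$, where the $g_{i}$ have zero mean. Hence $gX_{j}=\sum[X_{i},g_{i}X_{j}]\in\m\X$. If we write $\dv Y=\sum X_{i}g_{i}$ in this way, then $Y-\sum g_{i}X_{i}$ is divergence free. So every class in $\X/\m\X$ contains a divergence free field.

Identify $\X$ with $\Omega^{d-1}(M)$ by $Y\mapsto\iota_{Y}\mu$. Divergence free fields become closed forms. Since $k=d-2$, there is an equivariant surjection
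\[
\Omega^{d-2}(M)\to C^{\infty}(M),\qquad\beta\mapsto\beta(X_{1},\dots,X_{k}).
\]
Its kernel $\mathcal{K}$ consists of the forms $\sum_{j}\iota_{X_{j}}\iota_{W_{j}}\mu$ with $W_{j}\in\X$. As $\m C^{\infty}(M)$ has codimension one, so does $\mathcal{K}+\m\Omega^{d-2}(M)$. The identity
\[
\dd\,\iota_{X_{j}}\iota_{W}\mu=\iota_{[X_{j},W]}\mu-(\dv W)\,\iota_{X_{j}}\mu
\]
shows that $\dd$ maps this subspace into $\m\X$. Thus $\dim\X/\m\X\leq1+\dim H^{d-1}(M;\R)$.

The space $\m\X$ is the image of a continuous map of Fr\'echet spaces and has finite codimension, so it is closed. Its annihilator consists of the invariant $1$-forms $\theta$ with distributional coefficients. For such a form, $\theta(X_{j})$ is an invariant distribution, hence a constant. Cartan's formula gives $\iota_{X_{j}}\dd\theta=0$. So $\dd\theta=c\,\omega$ for an invariant distribution $c$, which is again a constant. By the Hodge decomposition, $\theta=\theta_{0}+\dd h$ with $\theta_{0}$ smooth and $h$ a distribution. All $X_{j}h$ are then smooth, so $\Delta h$ is smooth. By global hypoellipticity $h$ is smooth, and so is $\theta$.
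\end{proof}

\subsection{Close returns}\label{S:Returns}

Fix a small $\varepsilon_{0}\in(0,1)$ and a transversal $2$-disc $D$, with center $y_{0}$ and coordinate radius $\varepsilon_{0}$, such that $(t,z)\mapsto\phi_{t}z$ embeds $B_{2\varepsilon_{0}}\times D$ in $M$. We choose the coordinates so that $\dist(z,z')\leq|z-z'|$ on $D$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,1)$. For $|p-y_{0}|\leq\varepsilon_{0}/2$ and $\delta\leq\varepsilon_{0}/2$ put
\[
f_{p,\delta}(\phi_{t}z)=\chi(|t|/\varepsilon_{0})\,\chi(|z-p|/\delta)
\]
on this box, and extend by zero. Then
\begin{equation}\label{E:Bump}
\norm{X^{a}f_{p,\delta}}_{j}\leq C_{a,j}\delta^{-j},\qquad\int f_{p,\delta}\,\mu\geq c\delta^{2}.
\end{equation}
It will be important that the exponent does not depend on $a$.

For $R\geq1$, a set $B_{R+1}x$ meets $D$ in at most $CR^{k}$ points. Comparing areas gives the following for all large $R$.
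\begin{itemize}
\item[$(*)$] Given $0<\eta\leq\varepsilon_{0}$ and at most $2k$ points $x_{i}\in M$, there is $p\in D$ with $|p-y_{0}|\leq\eta/2$ such that $f_{p,\eta R^{-k}}$ vanishes on every $B_{R}x_{i}$.
\end{itemize}

The next lemma says that very close returns cannot occur in $k$ independent directions, even when small jumps are allowed.

\begin{lemma}\label{L:Returns}
There is $\sigma>0$ such that the following holds for all large $L$. Let $\mathcal{T}$ be the set of sums $t+t'$, with $t,t'\in B_{L}$, for which there are $y,z\in M$ with
\[
\dist(y_{0},y),\ \dist(\phi_{t}y,z),\ \dist(\phi_{t'}z,y_{0})\leq L^{-\sigma}.
\]
Then $\mathcal{T}$ lies within distance $1$ of a linear hyperplane of $\R^{k}$.
\end{lemma}

\begin{proof}
Take $\tau_{1},\dots,\tau_{k}\in\mathcal{T}$, with associated points $y_{i},z_{i}$. It suffices to show $|\det(\tau_{1},\dots,\tau_{k})|<1$. Indeed, if the lemma failed we could choose each $\tau_{i}$ at distance more than $1$ from the span of the previous ones.

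Apply $(*)$ with $R=L^{2}$ and $\eta=\varepsilon_{0}$ to these $2k$ points, obtaining a function $f$. Put $v=-\mathcal{G}f/\int f\mu$. Then $\Delta v=1$ on all the sets $B_{R}y_{i}$ and $B_{R}z_{i}$. By \eqref{E:Bump} we have $\norm{X^{a}v}_{1}\leq C_{a}R^{s}$, with an integer $s\geq1$ independent of $a$ and $R$. Set $m=2s+k+1$ and $\sigma=2s+m+k$.

Give the polynomials on $\R^{k}$ of degree at most $m$ the supremum norm on $B_{L}$. The translation operators $T_{t}P=P(t+\cdot)$, $|t|\leq2L$, are bounded uniformly in $L$. For $x\in M$ put
\[
J_{x}(t)=\sum_{|a|\leq m}\frac{t^{a}}{a!}X^{a}v(x).
\]
If $\dist(x,x')\leq L^{-\sigma}$, then $\norm{J_{x}-J_{x'}}\leq CL^{2s+m-\sigma}=CL^{-k}$. If $x$ is one of the $2k$ points, then the functions $t\mapsto X_{j}v(\phi_{t}x)$ are harmonic on $B_{R}$. So the derivatives of order $m+1$ of $t\mapsto v(\phi_{t}x)$ are $O(R^{s-m})$ on $B_{R/2}$, and Taylor's formula gives
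\[
\norm{J_{\phi_{t}x}-T_{t}J_{x}}\leq CL^{m+1}R^{s-m}=CL^{-k},\qquad t\in B_{L}.
\]
Combining the two estimates, $J=J_{y_{0}}$ satisfies $\norm{(T_{\tau_{i}}-1)J}\leq CL^{-k}$. On our space of polynomials,
\[
\tau\cdot\nabla=\sum_{j=1}^{m}\frac{(-1)^{j-1}}{j}(T_{\tau}-1)^{j}.
\]
Hence $\norm{\tau_{i}\cdot\nabla J}\leq CL^{-k}$, and the Hessian $H$ of $J$ at $0$ satisfies $|H\tau_{i}|\leq CL^{-k}$. On the other hand, ${\rm tr}\,H=-\Delta v(y_{0})=-1+O(L^{2s-\sigma})$, so some row of $H$ has length at least $1/(2k)$. All the $\tau_{i}$ have components $O(L^{-k})$ in the direction of this row. Since $|\tau_{i}|\leq2L$, their determinant is $O(L^{-1})$.
\end{proof}

\subsection{Solutions far from their source}\label{S:Far}

\begin{definition}
A family $(u_{r})$ of smooth real functions, defined for large $r$, is moderate if for each $j$ there is $s_{j}$ such that $\norm{X^{a}u_{r}}_{j}\leq C_{a,j}r^{s_{j}}$ for all $a$ and $r$. The far zone of $u_{r}$ is the closed set
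\[
Z_{r}=\{x\in M:\Delta u_{r}\text{ is constant on }B_{r}x\}.
\]
\end{definition}

\begin{theorem}\label{T:Far}
There are a moderate family $(u_{r})$ and $c>0$ with the following property. For each large $r$ there are a segment $\gamma\subset D$ and $t\in\R^{k}$ such that
\begin{enumerate}[label=(\roman*)]
\item the $r^{-4\sigma}$-neighborhood of the arc $\phi_{t}\gamma$ lies in $Z_{r}$,
\item the interval $u_{r}(\phi_{t}\gamma)$ has length at least $cr^{-4k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=r^{4}$ and $\eta=L^{-\sigma}$. By $(*)$ there is $p\in D$ with $|p-y_{0}|\leq\eta/2$ such that $f=f_{p,\eta L^{-k}}$ vanishes on $B_{L}y_{0}$. Let $\gamma$ be the segment from $y_{0}$ to $p$, and let $u_{r}=\mathcal{G}f$. This family is moderate by \eqref{E:Bump}. Choose orthonormal coordinates $t=(\hat t,t_{k})$ on $\R^{k}$ in which the hyperplane of Lemma \ref{L:Returns} is $\{t_{k}=0\}$.

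We claim that (i) holds for every $t$ in
\[
\Sigma=\{t\in B_{L}:|t_{k}|\geq2r\}.
\]
Let $y\in\gamma$ and $\dist(\phi_{t}y,z)\leq\eta$. If $f$ does not vanish on $B_{r}z$, then $\dist(\phi_{t'}z,y_{0})\leq\eta$ for some $t'\in B_{r+1}$. Then $t+t'\in\mathcal{T}$, so $|t_{k}|\leq r+2$, a contradiction. Thus $z\in Z_{r}$.

It remains to bound $g(t)=u_{r}(\phi_{t}p)-u_{r}(\phi_{t}y_{0})$ away from zero at some point of $\Sigma$. Let $\nabla^{2}=\sum\partial_{j}^{2}$. On $B_{L}$ we have $|g|\leq Cr^{s_{0}}$ and
\[
-\nabla^{2}g(t)=f(\phi_{t}p)\geq0,
\]
and the right side equals $1$ on a fixed ball about $0$. We test this equation against a positive, almost harmonic function. Fix an integer $m$ with $2m>s_{0}+4k$, and put
\[
\varphi(\hat t)=(1+r^{-4}|\hat t|^{2})^{-m},\qquad
\Phi(t)=\sum_{j=0}^{m}\frac{(-1)^{j}t_{k}^{2j}}{(2j)!}(\nabla^{2})^{j}\varphi(\hat t).
\]
(For $k=1$ this means $\Phi=1$.) We have $|\partial^{a}\varphi|\leq C_{a}r^{-2|a|}\varphi$. So, for large $r$, on the slab $|t_{k}|\leq3r$ we have $\Phi\geq\varphi/2$, $|\Phi|+|\nabla\Phi|\leq C\varphi$, and
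\[
\nabla^{2}\Phi=\frac{(-1)^{m}t_{k}^{2m}}{(2m)!}(\nabla^{2})^{m+1}\varphi=O(r^{-2m}).
\]
Moreover, $\varphi=O(r^{-4m})$ where $|\hat t|\geq L/3$.

Let $\psi\geq0$ be a cutoff function with uniformly bounded $C^{2}$-norm. We take it equal to $1$ on $\{|t_{k}|\leq2r,\ |\hat t|\leq L/3\}$ and supported in $\{|t_{k}|\leq3r,\ |\hat t|\leq L/2\}$. Then $\nabla^{2}(\psi\Phi)$ is $O(1)$ on $\Sigma$ and $O(r^{-2m})$ elsewhere. Hence
\[
c\leq\int f(\phi_{t}p)\,\psi\Phi\,\dd t=-\int g\,\nabla^{2}(\psi\Phi)\,\dd t\leq Cr^{4k}\Big(r^{s_{0}-2m}+\max_{\Sigma}|g|\Big).
\]
By the choice of $m$, this gives (ii) for some $t\in\Sigma$.
\end{proof}

\section{Rigidity of globally hypoelliptic actions}

We prove Theorem \ref{ThmB} in Section \ref{S:Betti}. In Section \ref{S:Key} we produce invariant $1$-forms in codimension two, and in Section \ref{S:Codim} we deduce Theorem \ref{ThmA}.

\subsection{Proof of Theorem \ref{ThmB}: First Betti number at least $d-2$}\label{S:Betti}

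The bundle $TM/V$ has an invariant frame, and $\mu$ induces an invariant volume form $\omega_{V}$ on $V$, with mass one on each fiber. If $V$ has rank at most $1$, then Lemma \ref{L:Flag} applies. If $V$ has rank $2$, then a nonzero invariant section of $V^{*}$ has no zeros, by minimality, and $\omega_{V}$ trivializes its kernel invariantly. So Theorem \ref{ThmB} follows from Lemma \ref{L:Flag} and the next lemma.

\begin{lemma}
If $b_{1}(M)=d-2$, then $V^{*}$ has a nonzero smooth invariant section.
\end{lemma}

\begin{proof}
Let $F$ be a fiber of $\pi$, a closed oriented surface. Let $\mathcal{B}\subset\mathcal{Z}\subset\Gamma(V^{*})$ be the modules of fiberwise exact and fiberwise closed forms. By Hodge theory on the fibers, $\mathcal{B}$ and $\Gamma(V^{*})/\mathcal{Z}$ are both isomorphic to the module of functions with zero mean on every fiber. Averaging over fibers commutes with the action. So $\Delta$ has a continuous inverse on these two modules, and they are acyclic.

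The quotient $\mathcal{H}=\mathcal{Z}/\mathcal{B}$ is the space of sections of the flat bundle over $\T^{b}$ with fiber $H^{1}(F;\R)$. Put $H=H^{1}(F;\mathbb{C})$. Choosing commuting logarithms $S=(S_{1},\dots,S_{b})$ of the monodromy matrices, we identify
\[
\mathcal{H}\otimes\mathbb{C}=C^{\infty}(\T^{b},H),\qquad X_{j}=\bar X_{j}\cdot(\partial_{y}+S).
\]
Let $H_{\lambda}$ be the generalized eigenspace of a joint eigenvalue $\lambda\in\mathbb{C}^{b}$ of $S$. On $e^{2\pi in\cdot y}H_{\lambda}$, $n\in\Z^{b}$, we have
\[
X_{j}=\zeta_{j}(n,\lambda)+N_{j},\qquad\zeta_{j}(n,\lambda)=\bar X_{j}\cdot(2\pi in+\lambda),
\]
where the $N_{j}$ are commuting nilpotent operators independent of $n$. If some vector $\zeta(n,\lambda)$ is zero, then $\mathcal{H}$ has a nonzero invariant element. It lifts to an invariant element of $\mathcal{Z}$, and we are done. We assume that no $\zeta(n,\lambda)$ vanishes and derive a contradiction.

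\smallskip
\textit{Case 1: there are $c,\tau>0$ with $|\zeta(n,\lambda)|\geq c(1+|n|)^{-\tau}$ for all $n,\lambda$.} This includes the case $H=0$. The Fourier multipliers $P_{j}=\overline{\zeta_{j}}\,(\sum_{l}\overline{\zeta_{l}}X_{l})^{-1}$ grow at most polynomially in $n$, and $\sum X_{j}P_{j}={\rm id}$. So $\mathcal{H}$ is acyclic. Hence so is $\Gamma(V^{*})$, which is isomorphic to $\Gamma(V)$ by means of $\omega_{V}$.

Lift the coordinate fields of $\T^{b}$ to fields $Y_{1},\dots,Y_{b}$ on $M$. For each $i$, the brackets $[X_{j},Y_{i}]$ form a cocycle in $\Gamma(V)$, so we can choose the $Y_{i}$ invariant. Then $[Y_{i},Y_{l}]$ and $X_{j}-\sum_{i}(\bar X_{j})_{i}Y_{i}$ are invariant sections of $V$, so they vanish. Thus the $Y_{i}$ generate an $\R^{b}$-action that contains $\alpha$. The subgroup $\Z^{b}$ acts minimally on $F$ and preserves orientation, and each of its elements is the identity or has no fixed point.

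If $F$ is not a torus, Theorem \ref{T:Known}(d) shows that every element acts with finite order, which contradicts minimality. If $F$ is a torus, every element has Lefschetz number zero, so it is unipotent on $H$. Then $\lambda\in2\pi i\Z^{b}$, and some $\zeta(n,\lambda)$ vanishes. This is again a contradiction.

\smallskip
\textit{Case 2: for some $\lambda$ and some sequence $|n|\to\infty$, the vectors $\zeta(n,\lambda)$ decay faster than any power of $|n|$.} We first show that $F$ is a torus. Call a sequence of sections \textit{negligible} if each of its $C^{j}$-norms decays faster than any power of $|n|$. Let $m=\dim H$. Take $h\in H_{\lambda}$, and $h'\in H^{*}$ vanishing on the other generalized eigenspaces, with $h'(h)=1$. The intersection form identifies our flat bundle with its dual, so $e^{2\pi in\cdot y}h$ and $e^{-2\pi in\cdot y}h'$ both define elements of $\mathcal{H}\otimes\mathbb{C}$.

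Taking real or imaginary parts, we get sequences $\psi,\psi'\in\mathcal{H}$ whose intersection pairing has mean at least $1/2$ in absolute value. Each of their $C^{j}$-norms grows at most polynomially, and $X^{a}\psi$, $X^{a}\psi'$ are negligible for $|a|\geq m$.

Let $\ell:\mathcal{H}\to\mathcal{Z}$ be the continuous linear section given by fiberwise harmonic representatives. Using the inverse of $\Delta$ on $\mathcal{B}$, put
\[
\beta=\ell\psi-\Delta^{-m}(\Delta^{m}\ell\psi-\ell\Delta^{m}\psi).
\]
Then $\beta$ represents $\psi$, its norms grow at most polynomially, and $\Delta^{m}\beta=\ell\Delta^{m}\psi$ is negligible. For $|a|\geq m$, the form $X^{a}\beta-\ell X^{a}\psi$ lies in $\mathcal{B}$ and has negligible image under $\Delta^{m}$. So it is negligible, and so is $X^{a}\beta$. Define $\beta'$ from $\psi'$ in the same way, and write $\beta\wedge\beta'=g\,\omega_{V}$. By the Leibniz rule $\Delta^{m}g$ is negligible, so $g-\int g\mu$ is negligible. Since $|\int g\mu|\geq1/2$, the function $g$ has no zeros for large $|n|$. Thus $F$ is parallelizable, so it is a torus.

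The monodromy group is now an abelian subgroup of ${\rm SL}_{2}(\Z)$, so it is virtually cyclic. Therefore ${\rm Re}\,\lambda$ is a real multiple of an integer vector. The numbers ${\rm Re}\,\zeta_{j}=\bar X_{j}\cdot{\rm Re}\,\lambda$ do not depend on $n$, so they vanish, and \eqref{E:Dio} gives ${\rm Re}\,\lambda=0$. An eigenvalue of modulus one of a matrix in ${\rm SL}_{2}(\Z)$ is a root of unity, so $\lambda\in2\pi i\mathbb{Q}^{b}$. But then \eqref{E:Dio} bounds $|\zeta(n,\lambda)|$ from below by a constant times $|n|^{-\tau}$, a contradiction.
\end{proof}

\subsection{Existence of invariant 1-forms}\label{S:Key}

\begin{theorem}\label{T:Key}
Let $k=d-2$, and suppose that no nonzero form in $\I$ vanishes on $T\mathcal{O}$. Then the restriction map $\I\to(\R^{k})^{*}$ is an isomorphism.
\end{theorem}

Assume the hypotheses of the theorem, and put
\[
A=\{X\in\R^{k}:\theta(X)=0\text{ for all }\theta\in\I\}.
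\]
We must show that $A=0$. By Lemma \ref{L:Forms} and the hypothesis, $\X=\R^{k}+\m\X$ and $A\subset\m\X$. Since $\m$ annihilates $\R^{k}$, we get $\m\X=\m^{2}\X$. Therefore
\begin{equation}\label{E:Div}
A\subset\m^{K}\X\qquad\text{for every }K.
\end{equation}

Let $\E=\bigcap_{\theta\in\I}\ker\theta$. This is a smooth invariant subbundle of $V$, with $\E\cap T\mathcal{O}=A$ and $\E+T\mathcal{O}=TM$. Fix sections $Y_{1},\dots,Y_{l}$ that span $\E$ at every point. Together with their brackets they span $V$. Indeed, either all forms in $\I$ are closed and $\E=V$, or $\E=V\cap\ker\theta_{0}$ for some $\theta_{0}\in\I$ with $\dd\theta_{0}=\omega$. In the second case $\theta_{0}([Y_{i},Y_{j}])=-\omega(Y_{i},Y_{j})$, and these functions have no common zero. Hence
\[
\D g=\sum_{j=1}^{2d}\ \sum_{i_{1},\dots,i_{j}}|Y_{i_{1}}\cdots Y_{i_{j}}g|
\]
bounds, up to a constant, all derivatives of $g$ of orders $1,\dots,d$ along the fibers of $\pi$. We write $|\xi|_{\E}$ for the norm of the restriction of a covector $\xi$ to $\E$, and similarly $|\xi|_{A}$. Put $\kappa=3^{-2d}$. If $\norm{g}_{2d+2}\leq N$ and $\varepsilon\leq1\leq N$, then iterating Lemma \ref{L:Calc}(b) gives
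\begin{equation}\label{E:Iterate}
\int_{S}|\dd g|_{\E}\,\mu\leq\varepsilon\quad\Longrightarrow\quad\int_{S}\D g\,\mu\leq CN\varepsilon^{\kappa}.
\end{equation}

A \textit{covector field along $B_{\rho}x$} is a smooth map $B_{\rho}\ni t\mapsto\xi(t)\in T^{*}_{\phi_{t}x}M$. Its derivative is $\nabla_{j}\xi=(\phi_{t}^{*})^{-1}\partial_{j}(\phi_{t}^{*}\xi)$, so that
\begin{equation}\label{E:Leibniz}
\partial_{j}(\xi(W))=(\nabla_{j}\xi)(W)+\xi([X_{j},W]),\qquad W\in\X.
\end{equation}
The connection $\nabla$ is flat and differs from a metric connection by a bounded term. It preserves the annihilator $\nu^{*}$ of $T\mathcal{O}$, and the area form on $\nu^{*}$ dual to $\omega$. We use a Riemannian metric that induces this area form.

\begin{lemma}\label{L:Covector}
For every $K$ there is $C_{K}$ such that every covector field $\xi$ along a set $B_{\rho}x$, $\rho\geq1$, satisfies
\[
\sup|\xi|_{A}\leq C_{K}\left(\rho\sup|\nabla\xi|+\rho^{-K}\sup|\xi|\right).
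\]
\end{lemma}

\begin{proof}
Let $Y$ belong to a fixed basis of $A$. By \eqref{E:Div}, $Y=\sum_{|a|=K}X^{a}W_{a}$ with $W_{a}\in\X$. Take a smooth $\varphi$ with integral one, supported in the interior of $B_{1}$, and put $\varphi_{\rho}(t)=\rho^{-k}\varphi(t/\rho)$. Integrating by parts $K$ times with \eqref{E:Leibniz}, we get
\[
\int\varphi_{\rho}\,\xi(Y)\,\dd t=(-1)^{K}\sum_{|a|=K}\int\partial^{a}\varphi_{\rho}\,\xi(W_{a})\,\dd t+O(\sup|\nabla\xi|).
\]
The sum is $O(\rho^{-K}\sup|\xi|)$. By \eqref{E:Leibniz} again, the oscillation of $\xi(Y)$ on $B_{\rho}$ is $O(\rho\sup|\nabla\xi|)$.
\end{proof}

\begin{lemma}\label{L:Conormal}
Suppose that $A\neq0$. For every $K$ there is $c_{K}>0$ with the following property. If $\rho,N\geq1$, and $w$ is a section of $\nu^{*}$ along $B_{\rho}x$ with
\[
N^{-1}\leq|w|\leq N,\qquad|\nabla w|\leq\rho^{-2}N^{-3},
\]
then $N\geq c_{K}\rho^{K}$.
\end{lemma}

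\begin{proof}
Put $\varepsilon=\rho^{-2}N^{-3}$, and identify $\bigwedge^{2}\nu^{*}$ with $\R$ by the area form. Let $w'$ be the section of $\nu^{*}$ orthogonal to $w$ with $w\wedge w'=1$. Since $|\nabla w|\leq|w|$, we have $|\nabla w'|\leq C|w'|\leq CN$. Also $w\wedge\nabla w'=-\nabla w\wedge w'$ is $O(\varepsilon N)$.

Let $\zeta=h_{1}w+h_{2}w'$ be a parallel section. Differentiating $h_{1}=\zeta\wedge w'$ and $h_{2}=w\wedge\zeta$ gives
\[
|\partial_{j}h_{1}|\leq C\varepsilon N|h_{1}|+CN^{2}|h_{2}|,\qquad|\partial_{j}h_{2}|\leq C\varepsilon N(|h_{1}|+|h_{2}|).
\]
So $h=|h_{1}|+\rho N^{2}|h_{2}|$ has derivative at most $Ch/\rho$ along any line, and it varies by a bounded factor on $B_{\rho}$. Since $|\zeta|\leq Nh$ and $h\leq2\rho N^{3}|\zeta|$, parallel transport in $\nu^{*}$ between any two points of $B_{\rho}$ has norm at most $C\rho N^{4}$.

Fix $Y\in A\setminus0$ and a smooth $1$-form $\vartheta$ on $M$ such that all $\vartheta(X_{j})$ are constant and $\vartheta(Y)=1$. Let $\xi$ be the parallel covector field with $\xi(0)=\vartheta_{x}$. Then $\xi-\vartheta$ is a section of $\nu^{*}$ that vanishes at $0$ and has bounded derivative. By variation of constants, $|\xi|\leq C\rho^{2}N^{4}$. Lemma \ref{L:Covector} now gives $1\leq C_{K}\rho^{2-K}N^{4}$ for every $K$.
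\end{proof}

\begin{lemma}\label{L:Flat}
Suppose that $A\neq0$. Then every moderate family satisfies $\int_{Z_{r}}\D u_{r}\,\mu=O(r^{-K})$ for every $K$.
\end{lemma}

\begin{proof}
We drop the index $r$. By \eqref{E:Iterate} it suffices to prove the same decay for $\int_{Z}|\dd u|_{\E}\,\mu$. Suppose that it fails. Then there are an integer $s\geq1$, a sequence $r\to\infty$, and sets $S\subset Z$ such that
\[
\mu(S)\geq r^{-s},\qquad|\dd u|_{\E}\geq r^{-s}\text{ on }S,\qquad\norm{X^{a}u}_{2d+2}\leq C_{a}r^{s-1}\text{ for all }a.
\]
Set
\[
p=5s+k+1,\qquad q=\kappa^{-1}\big((d+2)p+s\big),\qquad Q=3q+5.
\]
Let $m\geq2$ be an integer, large in terms of these numbers, and put $\rho=r^{1/m}$. Constants below may depend on $m$ but not on $r$. We will construct a section that violates Lemma \ref{L:Conormal}.

\smallskip
\textit{Step 1: almost parallel covector fields.} For $x\in Z$, the functions $t\mapsto X_{j}u(\phi_{t}x)$ are harmonic on $B_{r}$. The interior estimates give
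\begin{equation}\label{E:Harmonic}
|X^{a}u(\phi_{t}x)|\leq C_{a}r^{s-|a|},\qquad x\in Z,\quad|t|\leq r/2,\quad|a|\geq1.
\end{equation}
For $t\in B_{\rho}$ define a function on $M$ by
\[
U_{t}=\sum_{|a|\leq m}\frac{(-t)^{a}}{a!}X^{a}u,\qquad\text{so that}\qquad(\partial_{t_{j}}+X_{j})U_{t}=\sum_{|a|=m}\frac{(-t)^{a}}{a!}X_{j}X^{a}u.
\]
Since $\rho^{m}=r$, we have $\norm{U_{t}}_{2d+2}\leq Cr^{s}$. By \eqref{E:Harmonic},
\begin{equation}\label{E:Integral}
|U_{t}(\phi_{t}x)-u(x)|\leq Cr^{s+1-m},\qquad x\in Z,\quad t\in B_{\rho}.
\end{equation}

Let $\xi_{x}(t)$ be the differential of $U_{t}$ at $\phi_{t}x$. Then $|\xi_{x}|\leq Cr^{s}$ and
\[
|\nabla\xi_{x}(t)|\leq Cr\,h(\phi_{t}x),\qquad h=\sum_{|a|=m+1}|\dd X^{a}u|.
\]
Lemma \ref{L:Calc}(b), applied on $\phi_{t}Z$, and \eqref{E:Harmonic} give $\int_{Z}h\circ\phi_{t}\,\mu\leq Cr^{s-m/3}$ for $t\in B_{2\rho}$. The function $h$ has Lipschitz constant at most $Cr^{s}$. So if $h\geq r^{-Q-2}$ somewhere on $B_{\rho}x$, then
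\[
\int_{B_{2\rho}}h(\phi_{t}x)\,\dd t\geq c\,r^{-(k+1)(Q+2)-ks}.
\]
By Fubini's theorem, the set of such $x\in Z$ has measure $o(r^{-s})$ if $m$ is large enough. Removing it from $S$ leaves a set $S'$ with $\mu(S')\geq r^{-s}/2$. For $x\in S'$ we have
\begin{equation}\label{E:Parallel}
|\nabla\xi_{x}|\leq Cr^{-Q-1},\qquad|\xi_{x}|_{A}\leq Cr^{-Q}\qquad\text{on }B_{\rho}.
\end{equation}
The second bound follows from the first and Lemma \ref{L:Covector}, with $K=m(s+Q)$.

\smallskip
\textit{Step 2: a lower bound.} For $t\in\Z^{k}\cap B_{\rho}$ let
\[
S_{t}=\{x\in S':|\xi_{x}(t)|_{\E}\leq r^{-q}\}.
\]
We claim that $\mu(S_{t})\leq Cr^{4s-p}$. Put $\eta=r^{-p}$. By \eqref{E:Iterate}, $\int_{\phi_{t}S_{t}}\D U_{t}\,\mu\leq Cr^{s-\kappa q}=C\eta^{d+2}$. So, outside a subset of measure $C\eta$, the points $x\in S_{t}$ satisfy $\D U_{t}(\phi_{t}x)\leq\eta^{d+1}$.

Consider the points with this property in a given fiber $F$ of $\pi$. Apply Lemma \ref{L:Calc}(c) to $U_{t}$ on the fiber $\phi_{t}F$. It shows that the values $U_{t}(\phi_{t}x)$ are covered by $C\eta^{-d}$ intervals of length $Cr^{s}\eta^{d+1}$. By \eqref{E:Integral} the same holds for the values $u(x)$, provided that $m\geq(d+1)p+1$. Since $|\dd u|_{\E}\geq r^{-s}$ at these points, Lemma \ref{L:Calc}(a) bounds their measure in $F$ by
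\[
Cr^{2s}\cdot r^{s}\cdot\eta^{-d}\cdot r^{s}\eta^{d+1}=Cr^{4s-p}.
\]
Integrating over $\T^{b}$ proves the claim.

The union of the sets $S_{t}$ has measure at most $Cr^{k+4s-p}=Cr^{-s-1}$. So for large $r$ some $x\in S'$ lies in none of them. Every point of $B_{\rho}$ is within distance $\sqrt{k}$ of $\Z^{k}\cap B_{\rho}$, and parallel transport over this distance has bounded norm and preserves $\E$. Thus \eqref{E:Parallel} gives $|\xi_{x}|_{\E}\geq cr^{-q}$ on all of $B_{\rho}$.

\smallskip
\textit{Step 3: the contradiction.} Fix a smooth complement to $A$ in $\E$. Let $w(t)\in\nu^{*}$ be the covector that agrees with $\xi_{x}(t)$ on this complement. The restriction of $\xi_{x}-w$ to $\E$ is a combination of fixed sections of $\E^{*}$, whose coefficients are the values of $\xi_{x}$ on a basis of $A$. By \eqref{E:Leibniz} and \eqref{E:Parallel}, these coefficients and their first derivatives are $O(r^{-Q})$. Restriction to $\E$ is injective on $\nu^{*}$ and commutes with $\nabla$. Therefore
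\[
cr^{-q}\leq|w|\leq Cr^{s},\qquad|\nabla w|\leq Cr^{-Q}.
\]
For large $r$, Lemma \ref{L:Conormal} applies with $N=r^{q+1}$. It gives $r^{q+1}\geq c_{K}r^{K/m}$ for every $K$. This is false for $K>m(q+1)$ and large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Key}]
Suppose that $A\neq0$. Since $V+T\mathcal{O}=TM$, we can choose the disc $D$ of Section \ref{S:Returns} inside a fiber of $\pi$. Take $u_{r}$ and the arc $\phi_{t}\gamma$ from Theorem \ref{T:Far}. The arc also lies in a single fiber.

Fix $s\geq1$ with $\norm{u_{r}}_{2d+2}\leq r^{s}$ for large $r$. The function $\D u_{r}$ has Lipschitz constant at most $Cr^{s}$. For $x\in\phi_{t}\gamma$ and $K\geq4\sigma$, the ball of radius $r^{-K}$ about $x$ lies in $Z_{r}$. Averaging over this ball gives
\[
\D u_{r}(x)\leq Cr^{s-K}+Cr^{dK}\int_{Z_{r}}\D u_{r}\,\mu.
\]
By Lemma \ref{L:Flat}, the maximum of $\D u_{r}$ on the arc decays faster than any power of $r$. Lemma \ref{L:Calc}(c), with $\eta=r^{-s-4k-1}$, now shows that the interval $u_{r}(\phi_{t}\gamma)$ has length $O(r^{-4k-1})$. This contradicts Theorem \ref{T:Far}(ii).
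\end{proof}

\subsection{Proof of Theorem \ref{ThmA}: Actions of codimension two}\label{S:Codim}

\begin{proof}[Proof of Theorem \ref{ThmA}]
For $k\geq d-1$ the result is part of \cite[Theorem B]{San}, so let $k=d-2$.

Suppose first that some nonzero $\theta\in\I$ vanishes on $T\mathcal{O}$. By minimality $\theta$ has no zeros. In the flag $T\mathcal{O}\subset\ker\theta\subset TM$, the bundle $T\mathcal{O}$ has the invariant frame $X_{1},\dots,X_{k}$. The two remaining quotients are invariantly trivialized by $\theta$ and $\omega$. So Lemma \ref{L:Flag} applies.

Now suppose that there is no such form. By Theorem \ref{T:Key}, $\I\cong(\R^{k})^{*}$. If all forms in $\I$ are closed, then $b_{1}(M)=k=d-2$, and Theorem \ref{ThmB} applies.

It remains to exclude the case where some $\theta_{0}\in\I$ has $\dd\theta_{0}=\omega$. The closed forms are then a hyperplane in $\I$. Let $X\in\R^{k}$ be annihilated by this hyperplane, with $\theta_{0}(X)=1$. The fibers of $\pi$ are closed $3$-manifolds, and $V=\R X\oplus\E$, where $\omega$ is nondegenerate on $\E$. So $\theta_{0}$ is a contact form on each fiber, with Reeb field $X$. By Theorem \ref{T:Known}(e), $X$ has a closed orbit. If $k=1$, this contradicts minimality.

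If $k\geq2$, minimality shows that all orbits of $X$ are closed, with the same least period. Thus $X$ generates a free circle action. The quotient $M'$ is a closed oriented manifold of dimension $d-1$. It carries a locally free action of $X^{\perp}\cong\R^{k-1}$, which is GH by Theorem \ref{T:Basic}(c). The closed forms in $\I$ descend to $M'$ and are independent in its cohomology, so
\[
b_{1}(M')\geq k-1=\dim M'-2.
\]
By Theorem \ref{ThmB}, the action on $M'$ is a translation action on a nilmanifold. It is given by an abelian subalgebra $\mathfrak{a}'$ of codimension two in a nilpotent Lie algebra $\g'$. By Engel's theorem there is a nonzero $\mathfrak{a}'$-invariant functional on $\g'/\mathfrak{a}'$. It defines an invariant $1$-form on $M'$, whose pullback is a nonzero element of $\I$ that vanishes on $T\mathcal{O}$. This contradicts our assumption.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L:Calc}}\label{App}

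(a) We may assume $0<|I|<\infty$. Choose a smooth nondecreasing function $h$ with $h'\geq1$ on $I$ and $|h|\leq2|I|$. Integration by parts gives
\[
\int_{\{g\in I\}}|Yg|^{2}\leq\int Y(h\circ g)\,Yg=-\int(h\circ g)\left(Y^{2}g+\dv Y\cdot Yg\right)\leq CN|I|.
\]

(b) Split $S$ according to whether $|g|\leq\varepsilon$. Part (a) and the inequalities of Cauchy--Schwarz and Markov give
\[
\int_{S}|Yg|\leq C(N\varepsilon)^{1/2}+CN\varepsilon^{-1}\int_{S}|g|.
\]
Take $\varepsilon=N^{1/3}(\int_{S}|g|)^{2/3}$, or let $\varepsilon\to0$ if this integral vanishes.

(c) Cover $F$ by $C\eta^{-d}$ coordinate balls of radius at most $\eta$. If a ball contains one of the points in question, then Taylor's formula at that point bounds the oscillation of $g$ on the ball by $CN\eta^{d+1}$.

The constants are uniform over the fibers because $\T^{b}$ is compact. \qed

\begin{thebibliography}{99}

\bibitem{Dam}
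D.~Damjanovi\'c.
\newblock Actions with globally hypoelliptic leafwise Laplacian and rigidity.
\newblock {\em J. Anal. Math.}, 129:139--163, 2016.

\bibitem{DTW}
D.~Damjanovi\'c, J.~Tanis, and Z.~J. Wang.
\newblock On globally hypoelliptic abelian actions and their existence on homogeneous spaces.
\newblock {\em Discrete Contin. Dyn. Syst.}, 40(12):6747--6766, 2020.

\bibitem{FFRH}
L.~Flaminio, G.~Forni, and F.~Rodriguez Hertz.
\newblock Invariant distributions for homogeneous flows and affine transformations.
\newblock {\em J. Mod. Dyn.}, 10:33--79, 2016.

\bibitem{Forni}
G.~Forni.
\newblock On the Greenfield--Wallach and Katok conjectures in dimension three.
\newblock {\em Contemp. Math.}, 469:197--213, 2008.

\bibitem{Fuller}
F.~B. Fuller.
\newblock The existence of periodic points.
\newblock {\em Ann. of Math.}, 57:229--230, 1953.

\bibitem{Geng}
A.~Geng.
\newblock When are radicals of Lie groups lattice-hereditary?
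\newblock {\em New York J. Math.}, 21:321--331, 2015.

\bibitem{GW}
S.~J. Greenfield and N.~R. Wallach.
\newblock Globally hypoelliptic vector fields.
\newblock {\em Topology}, 12:247--254, 1973.

\bibitem{Katok}
A.~Katok.
\newblock {\em Combinatorial constructions in ergodic theory and dynamics}.
\newblock American Mathematical Society, Providence, RI, 2003.

\bibitem{Kocsard}
A.~Kocsard.
\newblock Cohomologically rigid vector fields: the Katok conjecture in dimension 3.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:1165--1182, 2009.

\bibitem{Matsumoto}
S.~Matsumoto.
\newblock The parameter rigid flows on orientable 3-manifolds.
\newblock arXiv:1002.0188.

\bibitem{Mostow}
G.~D. Mostow.
\newblock Factor spaces of solvable groups.
\newblock {\em Ann. of Math.}, 60:1--27, 1954.

\bibitem{RHRH}
F.~Rodriguez Hertz and J.~Rodriguez Hertz.
\newblock Cohomology free systems and the first Betti number.
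\newblock {\em Discrete Contin. Dyn. Syst.}, 15(1):193--196, 2006.

\bibitem{San}
S.~Sandfeldt.
\newblock Classification of abelian actions with globally hypoelliptic orbitwise laplacian I: The Greenfield--Wallach conjecture on nilmanifolds.
\newblock arXiv:2409.15646, 2024.

\bibitem{Taubes}
C.~H. Taubes.
\newblock The Seiberg--Witten equations and the Weinstein conjecture.
\newblock {\em Geom. Topol.}, 11:2117--2202, 2007.

\bibitem{Yomdin}
Y.~Yomdin.
\newblock The geometry of critical and near-critical values of differentiable mappings.
\newblock {\em Math. Ann.}, 264:495--515, 1983.

\end{thebibliography}

\end{document}
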